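\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Free Unbounded Operators without a Trace]{A Murray--von Neumann Theorem for Free Unbounded Operators without a Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

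\begin{abstract}
Let $(\A,E,\B)$ be a W$^{\ast}$-probability space with $\B$ finite dimensional and $E$ faithful. No trace is assumed. We show that $\B$-free $\ast$-algebras of closed operators generate a $\ast$-algebra of closed operators, although the von Neumann algebra that they generate may be of type III. Every element of this algebra is closed on an explicit domain, where it satisfies an a priori estimate, and its graph projection lies in the reduced free product C$^{\ast}$-algebra. As an application, we extend the strong convergence theorem for polynomials in unitarily invariant random matrices to ensembles with arbitrarily heavy tails. Examples show that neither faithfulness nor finite dimensionality can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Voiculescu developed free probability for bounded random variables, both over the scalars and over an algebra $\B$ \cite{V85,V95}. The extension to unbounded variables rests on a theorem of Murray and von Neumann \cite{MvN}: the closed operators affiliated with a finite von Neumann algebra form a $\ast$-algebra, once sums and products are replaced by their closures. This is the basis of the following result, due to Bercovici and Voiculescu for $\B=\C$ and to Williams in general.

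\begin{theorem}[{\cite[Theorem 4.6]{BV}, \cite[Section 3]{Wil}}]\label{old}
Assume that $E:\A\to\B$ preserves a faithful normal tracial state. Let $X_1,\ldots,X_k$ be $\B$-free self-adjoint operators affiliated with $\A$, and let $Q$ be a self-adjoint polynomial with coefficients in $\B$. Then $Q(X_1,\ldots,X_k)$ is a self-adjoint operator whose distribution is determined by those of the $X_j$.
\end{theorem}

The bounded theory does not need a trace. In Theorem \ref{old} the trace is needed even to define the operator, since two self-adjoint operators affiliated with an infinite factor may have domains which meet only in $0$. Belinschi, Popa and Vinnikov drew attention to the lack of a general unbounded theory in \cite{BPV}, and later work such as \cite{BBL} also assumes a trace in order to add unbounded variables. The difficulty appears in the simplest examples. The free product of a diffuse abelian algebra with $M_2(\C)$, the latter carrying a faithful non-tracial state, is a factor of type III \cite{U11}. Such a factor has no unbounded measurable operators in the sense of Segal \cite{Seg}.

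In this paper we show that, over a finite dimensional algebra $\B$, freeness can take the place of the trace. Call a $\ast$-algebra of closed operators \emph{strong} if matrices over it behave as in the theorem of Murray and von Neumann (Definition \ref{strong}). Every von Neumann algebra is strong, and so is the algebra of operators affiliated with a finite one.

Our first main result, Theorem \ref{main}, states that \emph{the algebraic free product of $\B$-free strong $\ast$-algebras is a strong $\ast$-algebra}, for an arbitrary faithful normal expectation $E$. Thus all sums and products are densely defined and closable, and all symmetric elements are self-adjoint. A version of Theorem \ref{old} without a trace follows in Corollary \ref{poly}.

The second main result, also contained in Theorem \ref{main}, is that freeness gives more than a trace does. Every polynomial is already closed on the domain of the finitely many products that occur in a minimal realization of it, and it dominates each of those products. For instance, if $X$ and $Y$ are free, self-adjoint and not scalar, then $XY+YX$ is self-adjoint on $\dom(XY)\cap\dom(YX)$, with no closure taken, and
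\begin{equation}\label{anti}
\|X\xi\|+\|Y\xi\|+\|XY\xi\|+\|YX\xi\|\le C\big(\|\xi\|+\|(XY+YX)\xi\|\big).
\end{equation}
Moreover, the resolvent of a self-adjoint polynomial in free variables belongs to the \emph{norm} closed algebra generated by the resolvents of the variables. To our knowledge these statements are new even for $\B=\C$ and a trace.

The last main result concerns random matrices. Haagerup and Thorbj{\o}rnsen \cite{HT} proved that polynomials in independent GUE matrices have no outlying eigenvalues, and Collins and Male extended this as follows. Strong convergence means convergence of the normalized trace and of the norm of every $\ast$-polynomial.

\begin{theorem}[{\cite[Theorem 1.4]{CM}}]\label{CM}
Let $\mathbf U_N$ be a tuple of independent Haar unitary matrices, and let $\mathbf Y_N$ be a tuple of deterministic matrices converging strongly to a tuple $\mathbf y$ in a C$^{\ast}$-algebra with a faithful trace. Then almost surely $(\mathbf U_N,\mathbf Y_N)$ converges strongly to $(\mathbf u,\mathbf y)$, where $\mathbf u$ is a tuple of free Haar unitaries, free from $\mathbf y$.
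\end{theorem}

Theorem \ref{strongconv} and Corollary \ref{heavy} give the corresponding statement for unbounded limits. If the limiting marginals have infinite support, the spectrum of every self-adjoint polynomial converges in $\mathbb{R}\cup\{\infty\}$, with no assumption on the tails. The usual truncation argument only bounds the number of outliers by $o(N)$.

The closest earlier results of this C$^{\ast}$-algebraic kind concern special variables. Linnell \cite{Lin} and Miyagawa \cite{Miy} showed that a bounded rational function of free Haar unitaries, respectively of free semicircular elements, can be formed using bounded inverses only. Yin \cite{Yin} extended strong convergence to rational functions formed in that way, and convergence in distribution for unbounded rational functions is proved in \cite{CMMPY}. Our proof borrows three classical ideas. These are minimal realizations \cite{Sch,BGM} (see \cite{HMS} for their use in free probability), Bergman's modules over coproducts of rings \cite{Ber}, and the Fock space estimates of Avitzour \cite{Avi}. The new step is Theorem \ref{estimate}. If its estimate failed, then some normal vector would be pushed into the singular part of an ultrapower representation. Freeness makes singular vectors generate free modules, and this contradicts minimality.

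Section \ref{prelim} fixes notation and collects preliminary lemmas. Section \ref{module} embeds the Hilbert space in a module on which all polynomials act, and Section \ref{real} describes their domains through realizations. The a priori estimate is proved in Section \ref{est}, and the main theorem in Section \ref{alg}. Section \ref{rmt} treats random matrices. Section \ref{counter} contains the counterexamples, along with what remains true for sums when $\B$ is infinite dimensional.

\section{Preliminaries}\label{prelim}

\subsection{Free Probabilistic Preliminaries}

A W$^{\ast}$-probability space $(\A,E,\B)$ is a unital inclusion of von Neumann algebras $\B\subset\A$ with a faithful normal conditional expectation $E$. Self-adjoint affiliated operators $X_j$ are \emph{$\B$-free} if the algebras $W^{\ast}(\B,X_j)$ are. Two variables have the same \emph{distribution} if these algebras are related by an isomorphism that fixes $\B$, preserves $E$ and carries one variable to the other.

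\textbf{Until Section \ref{counter}, $\B$ is finite dimensional.} We fix $\B$-free von Neumann subalgebras $\M_j\supset\B$ and let $\M$ be the von Neumann algebra that they generate. Choose a faithful tracial state $\tr$ on $\B$, and let $H=L^2(\M,\tr\circ E)$, with cyclic vector $\Omega$.

Put $\M_j^{\circ}=\M_j\cap\ker E$. A \emph{reduced word} is a product $x_1\cdots x_n$, where $n\geq1$, $x_i\in\M_{j_i}^{\circ}$ and $j_i\neq j_{i+1}$. It \emph{begins} with $j_1$ and \emph{ends} with $j_n$. Let $H_j$ and $H_j^{\circ}$ be the closures of $\M_j\Omega$ and $\M_j^{\circ}\Omega$. We have the Fock decomposition \cite{V85,U99}
\begin{equation}\label{fock}
H=\B\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{j_1\neq\cdots\neq j_n}H^{\circ}_{j_1}\otimes_{\B}\cdots\otimes_{\B}H^{\circ}_{j_n}.
\end{equation}
Let $F_j$ be the sum of $\B\Omega$ and the summands that do not begin with $j$. Let $F^j$ be the sum of $\B\Omega$ and the summands that do not end with $j$. Write $P_j$ and $P_{\B}$ for the projections onto $F_j$ and $\B\Omega$.

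The map $x\Omega\otimes\zeta\mapsto x\zeta$ identifies $H_j\otimes_{\B}F_j$ with $H$. Hence the commutant $\M_j'$ contains the following operators:
\begin{enumerate}[(a)]
\item for $\zeta\in F_j$, the operator sending $\eta\in H_j$ to $\eta\otimes\zeta$ and vanishing on $H_j^{\perp}$;
\item for a bounded $\B$-linear map $\theta:F_j\to\B\Omega$, the operator $1\otimes\theta$.
\end{enumerate}

\begin{lemma}\label{small}
Let $p\in\M_j$ be a projection. Then $\|pP_j\|\le\|E(p)\|^{1/2}$. If $v$ is a reduced word which neither begins nor ends with $j$, then $\|pvp\|\le2\|v\|\|E(p)\|^{1/2}$.
\end{lemma}

\begin{proof}
The first claim follows from $P_jpP_j=E(p)P_j$. The word $v$ maps $F_j^{\perp}$ into $F_j$, so $pvp=pP_jvp+p(1-P_j)vP_jp$. This gives the second claim.
\end{proof}

\subsection{Algebraic Preliminaries}

The algebras $\B$ and $\B\otimes\B^{\mathrm{op}}$ are semisimple. Therefore submodules and sub-bimodules have complements, and tensor products over $\B$ preserve injectivity. Every right submodule of $\B^p$ is the range of a self-adjoint projection in $M_p(\B)$. We will often use the following consequence.

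\begin{lemma}\label{flat}
Let $\mathcal X$ be a right and $\mathcal Y$ a left $\B$-module. Let $\ell$ be an $m\times p$ matrix with entries in $\mathcal X$, and let $c\in M_p(\B)$ be the projection onto $\{v\in\B^p:\ell v=0\}$. For $t\in\mathcal Y^p$, we have $\ell\otimes t=0$ in $(\mathcal X\otimes_{\B}\mathcal Y)^m$ if and only if $t=ct$.
\end{lemma}

\begin{proof}
The injection $\ell:(1-c)\B^p\to\mathcal X^m$ remains injective after tensoring with $\mathcal Y$.
\end{proof}

Let $\D_j$ be $\ast$-algebras containing $\B$ unitally, and let $R$ be their algebraic free product with amalgamation over $\B$. For any choice of bimodule complements $\D_j=\B\oplus\D_j^{\circ}$, we have \cite{Ber}
\begin{equation}\label{normal}
R=\B\oplus\bigoplus_{n\ge1}\ \bigoplus_{j_1\neq\cdots\neq j_n}\D^{\circ}_{j_1}\otimes_{\B}\cdots\otimes_{\B}\D^{\circ}_{j_n}.
\end{equation}
Let $R^j$ be the sum of $\B$ and the summands that do not end with $j$. Then
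\begin{equation}\label{last}
R=\B\oplus\bigoplus_j R^j\otimes_{\B}\D_j^{\circ}.
\end{equation}
The complements may be chosen self-adjoint, by averaging a bimodule projection $\varepsilon:\D_j\to\B$ with $a\mapsto\varepsilon(a^{\ast})^{\ast}$.

\subsection{Operator Algebraic Preliminaries}

A closed, densely defined operator from $H^n$ to $H^m$ is \emph{affiliated} with a von Neumann algebra $\mathcal N$ if the projection onto its graph lies in $M_{n+m}(\mathcal N)$. Such an operator may be transported to any faithful normal representation of $\mathcal N$, so it costs nothing to work on $H$.

\begin{definition}\label{strong}
Let $\D\supset\B$ be a $\ast$-algebra. Suppose that each $m\times n$ matrix $a$ over $\D$ is assigned a closed, densely defined operator $[a]$ from $H^n$ to $H^m$, affiliated with $\mathcal N$. We say that $\D$ is \emph{strong over $\mathcal N$} if
\begin{enumerate}[(S1)]
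\item $[b]=b$ for every matrix $b$ over $\B$;
\item $[a\oplus a']=[a]\oplus[a']$;
\item $[a^{\ast}]=[a]^{\ast}$;
\item $[a][a']$ is closable, with closure $[aa']$;
\item $[a]=0$ only if $a=0$.
\end{enumerate}
\end{definition}

By (S4), $[ac]=[a]c$ for every matrix $c$ over $\B$. Together with (S2), this shows that the operator of a column $\binom{a}{a'}$ is $\xi\mapsto([a]\xi,[a']\xi)$ on $\dom[a]\cap\dom[a']$. In turn, $[a+a']$ is the closure of $[a]+[a']$. Similarly, the operator of a row $(a,a')$ extends $(\xi,\xi')\mapsto[a]\xi+[a']\xi'$.

\begin{example}\label{examples}
The following algebras are strong over $\M_j$, as are their $\ast$-subalgebras containing $\B$.
\begin{enumerate}
\item The algebra $\M_j$ itself.
\item All operators affiliated with a finite von Neumann algebra $\mathcal N$, where $\B\subset\mathcal N\subset\M_j$ \cite{MvN}.
\item The $\tau$-measurable operators of such an $\mathcal N$, if it is only semifinite \cite{Nel}.
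\end{enumerate}
In (2) and (3), the traces of $\mathcal N$ need have no relation to $E$.
\end{example}

\begin{lemma}\label{onemodule}
Assume that $\D$ satisfies \textup{(S1)--(S4)}. Let $N\subset\D\otimes_{\B}H$ be the set of tensors $a\otimes u=\sum_l a_l\otimes u_l$, where $a$ is a row and $[a]u=0$. Then $N$ is a $\D$-submodule, and $H$ embeds in the quotient by $N$. For any matrix $a$ and any $\xi\in H^n$, $\eta\in H^m$, the equation $a\xi=\eta$ holds in this quotient if and only if $\xi\in\dom[a]$ and $[a]\xi=\eta$.
\end{lemma}

\begin{proof}
The set $N$ is closed under addition by concatenation of rows, and it is a submodule by (S4). If $a\otimes u=0$, Lemma \ref{flat} provides $c$ with $ac=0$ and $u=cu$, so that $[a]u=[ac]u=0$.

Now suppose that $a\otimes u=a'\otimes u'$ with $[a']u'=0$. Then $(u,-u')$ and $(0,u')$ both lie in $\ker[(a,a')]$. Hence $(u,0)$ does too, and $[a]u=0$. We have shown that $a\otimes u\in N$ if and only if $[a]u=0$.

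Taking $a=1$ gives the embedding. The last assertion may be checked one row at a time, and for a row $a$ it follows by applying this criterion to $(a,-1)\otimes(\xi,\eta)$.
\end{proof}

Finally, we recall two facts on non-normal representations \cite[Theorems III.2.14 and III.3.8]{Tak}. For every representation $\pi$ of $\M_j$ on a Hilbert space $K$, there is a projection $Z$ commuting with $\pi(\M_j)$ such that $\pi$ is normal on $(1-Z)K$ and singular on $ZK$. Also, a positive functional is singular if and only if every nonzero projection dominates a nonzero projection on which it vanishes. Since $\M_j$ has a faithful normal state, an exhaustion argument gives the following.
\begin{equation}\label{sing}
\begin{split}
&\text{For }\zeta,\zeta'\in ZK\text{ there are projections }p_n\downarrow0\text{ in }\M_j\\
&\text{such that }\pi(p_n)\zeta=\zeta\text{ and }\pi(p_n)\zeta'=\zeta'.
\end{split}
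\end{equation}

\section{A Module of Generalized Vectors}\label{module}

From here to the end of Section \ref{alg}, $\D_j$ is strong over $\M_j$ and $R$ is the free product of the $\D_j$. Let $\HH_j\supset H$ be the $\D_j$-module of Lemma \ref{onemodule}. Define $\HH$ to be the quotient of $R\otimes_{\B}H$ by the $R$-submodule generated by all $a\otimes u$, where $a$ is a row over some $\D_j$ and $[a]u=0$. One may think of $\HH$ as a space of distributions. There are natural $\D_j$-linear maps $\HH_j\to\HH$.

\begin{lemma}\label{structure}
Choose any bimodule complements $\D_j^{\circ}$ and any $\B$-module complements $\HH_j=H\oplus\HH_j^{\circ}$. Then the natural map
\[
\mathcal V:=H\oplus\bigoplus_jR^j\otimes_{\B}\HH_j^{\circ}\longrightarrow\HH
\]
is bijective.
\end{lemma}

\begin{proof}
The space $\mathcal V$ is the sum of $H$ and the spaces
\[
\D^{\circ}_{j_1}\otimes_{\B}\cdots\otimes_{\B}\D^{\circ}_{j_{n-1}}\otimes_{\B}\HH^{\circ}_{j_n},\qquad n\geq1,\quad j_1\neq\cdots\neq j_n.
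\]
Let $\mathcal V_k$ be the sum of those with $j_1\neq k$. Then $\mathcal V=\HH_k\oplus(\D_k\otimes_{\B}\mathcal V_k)$, which makes $\mathcal V$ a $\D_k$-module. These actions agree on $\B$, so $\mathcal V$ is an $R$-module.

The natural map is $R$-linear, and it is onto because $H$ generates $\HH$. The map $r\otimes\xi\mapsto r\xi$ from $R\otimes_{\B}H$ to $\mathcal V$ annihilates the relations defining $\HH$, so it descends to $\HH$. It is a left inverse, since $wh=w\otimes h$ in $\mathcal V$ for $w\in R^j$ and $h\in\HH_j^{\circ}$.
\end{proof}

We may therefore regard $H\subset\HH_j\subset\HH$. For an $m\times n$ matrix $r$ over $R$, define
\begin{equation}\label{maxop}
\dom[r]=\{\xi\in H^n: r\xi\in H^m\},\qquad [r]\xi=r\xi.
\end{equation}
By Lemma \ref{onemodule}, this agrees with the given operator when $r$ is a matrix over one $\D_j$. At this stage we do not know that $[r]$ is closed or densely defined. The next lemma is the point at which faithfulness of $E$ is essential.

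\begin{lemma}\label{separating}
If $r\in R$ and $r\Omega=0$ in $\HH$, then $r=0$.
\end{lemma}

\begin{proof}
We use complements adapted to $\Omega$. Let $\D_j'=\{a\in\D_j:a\Omega\in H\}$. The graph of $[a]$ is invariant under the operators (a) of Section \ref{prelim}. Taking $\zeta\in\B\Omega$ there, we see that $\D_j'$ is a bimodule and that $a\mapsto a\Omega$ is a bimodule map from $\D_j'$ into $H_j$. This map is injective. Indeed, if $[a]\Omega=0$, then the kernel projection of $[a]$ lies in $\M_j$ and fixes $\Omega$, so it equals $1$.

Put $\D_j^{+}=\{a\in\D_j':a\Omega\in H_j^{\circ}\}$, so that $\D_j'=\B\oplus\D_j^{+}$. Let $\D_j^{-}$ be a bimodule complement of $\D_j'$ in $\D_j$. By (a),
\begin{equation}\label{plus}
a\zeta=a\Omega\otimes\zeta\qquad(a\in\D_j^{+},\ \zeta\in F_j).
\end{equation}

We claim that multiplication $\D_j^{-}\otimes_{\B}F_j\to\HH_j/H$ is injective. Let $a$ be a row over $\D_j^{-}$ and let $\zeta\in(F_j)^n$ satisfy $a\zeta\in H$. For $\theta$ as in (b), write $\theta\zeta=v\Omega$ with $v\in\B^n$. Then $v\Omega\in\dom[a]$, so $av\in\D_j'\cap\D_j^{-}=0$. If $c$ is the projection associated with $a$ in Lemma \ref{flat}, this says that $\theta(\zeta-c\zeta)=0$. The maps $\theta$ separate the points of $F_j$. Hence $\zeta=c\zeta$ and $a\otimes\zeta=0$, proving the claim.

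We can now choose $\HH_j^{\circ}\supset\D_j^{-}F_j$ and $\D_j^{\circ}=\D_j^{+}\oplus\D_j^{-}$. Let $R^{+}$ be the sum of $\B$ and the words whose letters all lie in the spaces $\D_k^{+}$. Let $R_j^{+}$ be the sum of $\B$ and those of these words that do not begin with $j$. Sorting the remaining words by their rightmost letter from some $\D_j^{-}$ gives
\[
R=R^{+}\oplus\bigoplus_jR^j\otimes_{\B}\D_j^{-}\otimes_{\B}R_j^{+}.
\]
By \eqref{plus} and \eqref{fock}, the map $r\mapsto r\Omega$ embeds $R^{+}$ in $H$ and $R_j^{+}$ in $F_j$. By the claim, it embeds the $j$-th summand in $R^j\otimes_{\B}\HH_j^{\circ}$. Lemma \ref{structure} completes the proof.
\end{proof}

\section{Realizations}\label{real}

We now fix self-adjoint complements $\D_j^{\circ}$.

\begin{definition}
A \emph{realization} $\rho=(T,\kappa,\beta,\gamma,\delta)$ of an $m\times n$ matrix $r$ over $R$ consists of the following data, with $j$ ranging over a finite set:
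\begin{enumerate}
\item mutually orthogonal projections $e_j\in M_p(\B)$ with sum $e$, and mutually orthogonal projections $f_j\in M_q(\B)$ with sum $f$;
\item $p\times q$ matrices $T_j=e_jT_jf_j$ over $\D_j^{\circ}$, with sum $T$;
\item matrices $\kappa=f\kappa e$, $\beta=f\beta$, $\gamma=\gamma e$ and $\delta$ over $\B$, of sizes $q\times p$, $q\times n$, $m\times p$ and $m\times n$.
\end{enumerate}
We require that $f_j\kappa e_j=0$ for all $j$, that $T\kappa$ be nilpotent, and that
\[
r=\delta+\ell T\beta,\qquad\text{where}\quad\ell=\gamma\sum_{s\ge0}(T\kappa)^s.
\]
The realization is \emph{observable} if, for each $j$, the only $v\in e_j\B^p$ with $\ell v=0$ is $v=0$.
\end{definition}

The condition $f_j\kappa e_j=0$ implies that $(T\kappa)^se_j$ and $\ell e_j$ have entries in $R^j$. Note also that $\ell(1-T\kappa)=\gamma$. The \emph{adjoint} $\rho^{\ast}=(T^{\ast},\kappa^{\ast},\gamma^{\ast},\beta^{\ast},\delta^{\ast})$, with the roles of $e_j$ and $f_j$ exchanged, is a realization of $r^{\ast}$. We call $\rho$ \emph{minimal} if both $\rho$ and $\rho^{\ast}$ are observable.

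\begin{lemma}\label{minimal}
Every matrix over $R$ has a minimal realization.
\end{lemma}

\begin{proof}
A word $a_s\cdots a_1$ from \eqref{normal}, placed in a single entry, is realized by $T=\operatorname{diag}(a_1,\ldots,a_s)$ with $\kappa$ a shift matrix. Direct sums of realizations realize sums. Hence realizations exist, and we choose one for which $\dim e\B^p+\dim f\B^q$ is least. By symmetry it suffices to show that it is observable.

Let $c_j\le e_j$ be the projection onto $\{v\in e_j\B^p:\ell v=0\}$, and put $c=\sum_jc_j$. For $v\in c\B^p$ we have
\[
0=\ell v=\gamma v+\sum_k(\ell e_k)(T_k\kappa v).
\]
These terms lie in different summands of \eqref{last}, so each one vanishes. By Lemma \ref{flat}, $\gamma c=0$ and $(e-c)T\kappa c=0$.

Set $e_j'=e_j-c_j$, $e'=e-c$, $T'=e'T$ and $\kappa'=\kappa e'$. Then $\gamma=\gamma e'$, and $(T'\kappa')^s=e'(T\kappa)^s=e'(T\kappa)^se'$ for $s\ge1$. It follows that $(T',\kappa',\beta,\gamma,\delta)$ is again a realization of $r$. By our choice, $c=0$.
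\end{proof}

\begin{lemma}\label{flag}
For any realization there are projections $0=g_0\le g_1\le\cdots\le g_N=e$ in $M_p(\B)$ such that $T_j\kappa g_s=g_{s-1}T_j\kappa g_s$ for all $j$ and $1\le s\le N$.
\end{lemma}

\begin{proof}
Let $g_s$ be the projection onto $\{v\in e\B^p:(T\kappa)^sv=0\}$. For such a vector $v$,
\[
0=\sum_j\big((T\kappa)^{s-1}e_j\big)(T_j\kappa v).
\]
By \eqref{last}, each term vanishes. By Lemma \ref{flat}, $T_j\kappa v$ is fixed by $g_{s-1}$.
\end{proof}

Let
\[
\G=\{(u,y)\in fH^q\oplus eH^p: y=Tu\}.
\]
This is the orthogonal sum of the graphs $\G_j$ of the closed operators $[T_j]:f_jH^q\to e_jH^p$. The projection $G_j$ onto $\G_j$ is a matrix over $\M_j$, and $G=\sum_jG_j$ is the projection onto $\G$. A \emph{trajectory} of $\rho$ is a triple $(\xi,u,y)$ such that
\begin{equation}\label{traj}
\xi\in H^n,\qquad(u,y)\in\G,\qquad u=\beta\xi+\kappa y.
\end{equation}
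Its \emph{output} is $\delta\xi+\gamma y$. These conditions involve only the given operators $[T_j]$. By Lemma \ref{flag}, a trajectory is computed from $\xi$ by applying these operators finitely many times.

\begin{proposition}\label{domain}
If $\rho$ is an observable realization of $r$, then the graph of $[r]$ is the set of pairs $(\xi,\delta\xi+\gamma y)$ arising from trajectories of $\rho$.
\end{proposition}

\begin{proof}
For a trajectory we have $(1-T\kappa)y=T\beta\xi$ in $\HH^p$, and therefore $r\xi=\delta\xi+\gamma y$.

Conversely, let $\xi\in\dom[r]$. Let $\varpi:\HH\to H$ be the $\B$-linear projection given by Lemma \ref{structure}. By Lemma \ref{flag}, the map $y\mapsto\varpi T\kappa y$ is nilpotent on $eH^p$. Hence there is $y\in eH^p$ with $y=\varpi Tu$, where $u=\beta\xi+\kappa y$.

Put $t=Tu-y$. The entries of $e_jt=T_ju-e_jy$ lie in $\HH_j$ and are annihilated by $\varpi$, so they lie in $\HH_j^{\circ}$. From $T\beta\xi=(1-T\kappa)y+t$ we obtain
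\[
r\xi=\delta\xi+\gamma y+\sum_j\ell e_j\otimes e_jt.
\]
Since $r\xi\in H^m$, Lemma \ref{structure} shows that each term of the last sum is zero. Observability and Lemma \ref{flat} give $e_jt=0$ for all $j$. Thus $y=Tu$, and $(\xi,u,y)$ is a trajectory.
\end{proof}

\section{The A Priori Estimate}\label{est}

This section contains the analytic core of the paper.

\begin{theorem}\label{estimate}
If $\rho$ is observable, there is a constant $C$ such that
\begin{equation}\label{key}
\|u\|+\|y\|\le C\big(\|u-\kappa y\|+\|\gamma y\|\big)\qquad\text{for all }(u,y)\in\G.
\end{equation}
\end{theorem}

We first show that a vector which is singular for $\M_j$ generates a copy of the part $F^j$ of the Fock space.

\begin{lemma}\label{wander}
Let $\pi$ be a unital $\ast$-representation of $\M$ on $K$, not necessarily normal. Let $Z_j$ be the projection onto the singular part of $\pi|_{\M_j}$, and let $\zeta\in Z_jK$. Then there is a bounded $\B$-linear map $W:H\to K$ such that $W\Omega=\zeta$ and
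\begin{enumerate}
\item $Wx=\pi(x)W$ for $x\in\M_k$ with $k\neq j$;
\item $W(1-P_{\B})x=\pi(x)W(1-P_{\B})$ for $x\in\M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a reduced word that neither begins nor ends with $j$. Given $\zeta_1,\zeta_2\in Z_jK$, choose $p_n$ as in \eqref{sing}. Since $\B$ is finite dimensional, $\|E(p_n)\|\to0$. By Lemma \ref{small},
\[
|\langle\pi(v)\zeta_1,\zeta_2\rangle|\le\|p_nvp_n\|\|\zeta_1\|\|\zeta_2\|\to0.
\]
Thus $Z_j\pi(v)Z_j=0$. As $Z_j$ commutes with $\pi(\M_j)$, the same is true of every reduced word other than a single letter from $\M_j^{\circ}$.

Let $w$ lie in the span of $\B$ and the reduced words not ending with $j$. Write $w^{\ast}w=E(w^{\ast}w)+x+v$, where $x\in\M_j^{\circ}$ and $v$ is a sum of reduced words that are not single letters from $\M_j^{\circ}$. We have $w\Omega\in F^j$ and $wx\Omega\perp F^j$, so
\[
\|x\Omega\|^2=\langle w^{\ast}w\Omega,x\Omega\rangle=\langle w\Omega,wx\Omega\rangle=0.
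\]
Hence $x=0$, and
\[
\|\pi(w)\zeta\|^2=\langle\pi(E(w^{\ast}w))\zeta,\zeta\rangle\le C'\tr(E(w^{\ast}w))=C'\|w\Omega\|^2
\]
for a constant $C'$ independent of $w$. Consequently $W(w\Omega)=\pi(w)\zeta$ defines a bounded map on $F^j$, which we extend by zero on $(F^j)^{\perp}$.

The span of these elements $w$ is invariant under left multiplication by $\B$ and by $\M_k$ for $k\ne j$, and $F^j$ reduces these algebras. This gives $\B$-linearity and (1). The span of the reduced words not ending with $j$ is invariant under left multiplication by $\M_j$, and its closure $F^j\ominus\B\Omega$ reduces $\M_j$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Suppose that \eqref{key} fails. Then there is a sequence of unit vectors in $\G$ along which the right hand side tends to $0$. Let $K$ be a Hilbert space ultrapower of $H$, with the diagonal representation $\pi$ of $\M$. We omit $\pi$ on matrices over $\B$. The sequence defines a unit vector $(u,y)\in fK^q\oplus eK^p$ such that
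\[
u=\kappa y,\qquad\gamma y=0,\qquad\pi(G_j)(f_ju,e_jy)=(f_ju,e_jy)\quad\text{for all }j.
\]
The last condition has the following consequence. If a bounded map $V:K\to H$ intertwines the actions of $\M_j$, then, applying $V$ entrywise,
\begin{equation}\label{transfer}
e_jVy=T_jVu.
\end{equation}
We will show that $y=0$. Then $u=0$ as well, which is a contradiction.

\emph{Step 1: $Z_je_jy=0$ for each $j$.} Fix $j$ and $\zeta\in Z_jK$, and take $W$ from Lemma \ref{wander}. Put $\tilde u=W^{\ast}u$ and $\tilde y=W^{\ast}y$. Then $\tilde u=\kappa\tilde y$ and $\gamma\tilde y=0$. Applying \eqref{transfer} to $W^{\ast}$ and to $(1-P_{\B})W^{\ast}$, we get
\[
e_k\tilde y=T_k\tilde u\quad(k\neq j),\qquad(1-P_{\B})e_j\tilde y=T_j(1-P_{\B})\tilde u.
\]
Write $P_{\B}e_j\tilde y=b\Omega$ and $P_{\B}\tilde u=b'\Omega$, with $b\in e_j\B^p$ and $b'\in\B^q$. In the module $\HH^p$, the preceding equations combine to give
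\[
(1-T\kappa)\tilde y=(b-T_jb')\Omega.
\]
Multiplying by $\ell$ yields
\[
0=\gamma\tilde y=(\ell b-\ell T_jb')\Omega.
\]
By Lemma \ref{separating}, $\ell b=\ell T_jb'$. The entries of the left side lie in $R^j$, while those of the right side are sums of words ending with $j$. Hence $\ell b=0$, and $b=0$ by observability. For each coordinate $l$ we conclude that
\[
\langle(e_jy)_l,\zeta\rangle=\langle(e_jy)_l,W\Omega\rangle=\langle(e_j\tilde y)_l,\Omega\rangle=0.
\]
Since $\zeta\in Z_jK$ was arbitrary, Step 1 follows.

\emph{Step 2: $y=0$.} Let $g_s$ be as in Lemma \ref{flag}, and suppose that $y=g_sy$ for some $s\ge1$. If $V:K\to H$ intertwines $\M_j$, then \eqref{transfer} gives $e_jVy=T_j\kappa g_sVy$. By Lemma \ref{flag},
\[
V(1-g_{s-1})e_jy=0.
\]
By Step 1, the entries of $(1-g_{s-1})e_jy$ lie in $(1-Z_j)K$. There $\M_j$ acts normally, hence as a subrepresentation of a multiple of $H$. The intertwiners $V$ therefore separate the points of $(1-Z_j)K$, and $(1-g_{s-1})e_jy=0$. Summing over $j$ gives $y=g_{s-1}y$. Starting from $y=g_Ny$, we arrive at $y=g_0y=0$.
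\end{proof}

\section{The Algebra Generated by Free Unbounded Operators}\label{alg}

\begin{theorem}\label{main}
Let $(\A,E,\B)$ be a W$^{\ast}$-probability space with $\B$ finite dimensional. Let $\M_j\supset\B$ be $\B$-free von Neumann subalgebras generating $\M$, and let $\D_j$ be strong over $\M_j$. Then the algebraic free product $R$ of the $\D_j$ over $\B$ is strong over $\M$. Its operators are given by \eqref{maxop}, and this is the only extension of the given operators that satisfies \textup{(S1)--(S4)}. Moreover, every matrix $r$ over $R$ has the following properties.
\begin{enumerate}[I.]
\item For any observable realization, $\dom[r]$ is exactly the set of $\xi$ that extend to a trajectory $(\xi,u,y)$, and
\[
\|u\|+\|y\|\le C\big(\|\xi\|+\|[r]\xi\|\big).
\]
\item The graph projection of $[r]$ is a matrix over the C$^{\ast}$-algebra generated by $\B$ and the entries of the graph projections of matrices over the $\D_j$.
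\end{enumerate}
\end{theorem}

\begin{proof}
Property I follows from Proposition \ref{domain} and Theorem \ref{estimate}, since $u-\kappa y=\beta\xi$ and $\gamma y=[r]\xi-\delta\xi$ on a trajectory.

For the rest, fix a minimal realization $\rho$ of $r$. Let $\mathcal K=H^n\oplus fH^q\oplus eH^p$ and $\widehat G=1\oplus G$. Define $\Phi:\mathcal K\to fH^q$ and $\Psi:\mathcal K\to H^n\oplus H^m$ by
\[
\Phi=(-\beta,\ f,\ -\kappa)\,\widehat G,\qquad\Psi(\xi,u,y)=(\xi,\delta\xi+\gamma y).
\]
The trajectories are the vectors of $\operatorname{ran}\widehat G\cap\ker\Phi$. By (S3) for the $\D_j$, the orthogonal complement of $\G$ in $fH^q\oplus eH^p$ is
\begin{equation}\label{perp}
\{(T^{\ast}w,-w):w\in eH^p,\ T^{\ast}w\in H^q\}.
\end{equation}

\emph{The operator $\Phi^{\ast}$ is bounded below.} For $z\in fH^q$ we have
\[
\Phi^{\ast}z=\big(-\beta^{\ast}z,\ G(z,-\kappa^{\ast}z)\big).
\]
Using \eqref{perp}, write $(z,-\kappa^{\ast}z)=G(z,-\kappa^{\ast}z)+(z',-w)$ with $z'=T^{\ast}w$. Each of $\|z-z'\|$, $\|w-\kappa^{\ast}z\|$ and $\|\beta^{\ast}z\|$ is at most $\|\Phi^{\ast}z\|$. Theorem \ref{estimate}, applied to $\rho^{\ast}$, gives
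\[
\|z'\|\le C\big(\|w-\kappa^{\ast}z'\|+\|\beta^{\ast}z'\|\big)\le C'\|\Phi^{\ast}z\|.
\]
Thus $\|z\|\le(1+C')\|\Phi^{\ast}z\|$.

\emph{The graph projection.} It follows that $\Phi\Phi^{\ast}$ is invertible on $fH^q$. The projection onto the space of trajectories is therefore
\begin{equation}\label{S}
S=\widehat G-\Phi^{\ast}(\Phi\Phi^{\ast})^{-1}\Phi.
\end{equation}
By I, $\Psi$ is bounded below on the range of $S$, and it maps this range onto the graph of $[r]$. Hence $[r]$ is closed, the operator $\Delta=S\Psi^{\ast}\Psi S+1-S$ is invertible on $\mathcal K$, and the graph projection of $[r]$ equals
\begin{equation}\label{graph}
\Psi S\Delta^{-1}S\Psi^{\ast}.
\end{equation}
This proves II. In particular, the graph projection is a matrix over $\M$.

\emph{Adjoints.} Let $\eta\in H^m$ and $\omega\in H^n$. The condition
\begin{equation}\label{adj}
\langle[r]\xi,\eta\rangle=\langle\xi,\omega\rangle\qquad\text{for all }\xi\in\dom[r]
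\end{equation}
says that $(\delta^{\ast}\eta-\omega,0,\gamma^{\ast}\eta)$ is orthogonal to all trajectories. As $\Phi^{\ast}$ has closed range, this holds if and only if the image of this vector under $\widehat G$ equals $\Phi^{\ast}z$ for some $z\in fH^q$. Explicitly, this means that
\[
\omega=\delta^{\ast}\eta+\beta^{\ast}z\qquad\text{and}\qquad(-z,\ \gamma^{\ast}\eta+\kappa^{\ast}z)\perp\G.
\]
By \eqref{perp}, the second condition says that $z=T^{\ast}w$ for $w=\gamma^{\ast}\eta+\kappa^{\ast}z$. So \eqref{adj} holds exactly when $\rho^{\ast}$ has a trajectory $(\eta,w,z)$ with output $\omega$. By Proposition \ref{domain}, this means that $\eta\in\dom[r^{\ast}]$ and $[r^{\ast}]\eta=\omega$. Taking $\eta=0$ shows that $\dom[r]$ is dense, and (S3) follows.

\emph{The remaining axioms.} Properties (S1) and (S2) are immediate from \eqref{maxop}, and (S5) follows from Lemma \ref{separating}. Definition \eqref{maxop} also gives $[a]c=[ac]$ whenever $a$ is a matrix over $R$ and $c$ is a matrix over $\B$. Therefore
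\[
(c[a])^{\ast}=[a^{\ast}]c^{\ast}=[a^{\ast}c^{\ast}]=[ca]^{\ast},
\]
so the closure of $c[a]$ is $[ca]$. Given matrices $r$ and $s$, take $a=\binom{s}{rs}$ and $c=(0,1)$. By \eqref{maxop} we have $c[a]=[r][s]$, with equality of domains. This proves (S4).

\emph{Uniqueness.} Let $r\mapsto[r]'$ be another extension satisfying (S1)--(S4). In the $R$-module associated with it by Lemma \ref{onemodule}, every trajectory satisfies $r\xi=\delta\xi+\gamma y$. Hence $[r]\subset[r]'$. The same inclusion for $r^{\ast}$ gives equality.
\end{proof}

\begin{corollary}\label{poly}
Let $\B$ be finite dimensional, and let $X_1,\ldots,X_k$ be $\B$-free self-adjoint operators affiliated with $\A$. Assume that, for each $j$, either $X_j$ is bounded or $W^{\ast}(\B,X_j)$ is finite. The expectation $E$ need not preserve a trace, even on these algebras.

Then every polynomial $Q$ with coefficients in $\B$ defines a closed, densely defined operator $Q(X)$. Evaluation respects adjoints, as well as sums and products up to closure. If $Q=Q^{\ast}$, then $Q(X)$ is self-adjoint, and its distribution is determined by those of the $X_j$.
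\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\M_j=W^{\ast}(\B,X_j)$ and with $\D_j$ as in Example \ref{examples}(1) or (2). The triples $(\M_j,E,X_j)$ determine $\M$, $E$ and the operators \eqref{maxop} up to isomorphism.
\end{proof}

\begin{example}
Take $\B=\C$. Let $X$ be any self-adjoint operator, free from a von Neumann algebra $\mathcal N$ with respect to a faithful normal state. Theorem \ref{main}, applied to $\C[X]$ and $\mathcal N$, shows that all polynomials in $X$ with coefficients in $\mathcal N$ form a strong $\ast$-algebra. If $X$ is unbounded with no eigenvalues and the state on $\mathcal N$ is not a trace, these are operators affiliated with a factor of type III \cite{U11}.
\end{example}

\begin{example}
Let $\B=\C$, and let $X,Y$ be free, self-adjoint and not scalar. Choose the complements so that they contain $X$ and $Y$. The polynomial $XY+YX$ is realized by
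\[
T=\operatorname{diag}(X,X,Y,Y),\qquad u=(\xi,y_3,\xi,y_1),\qquad\gamma y=y_2+y_4,\qquad\delta=0.
\]
Here $\ell=(Y,1,X,1)$. The pairs $(Y,1)$ and $(X,1)$ are linearly independent, so the realization is observable. Its trajectories have $y=(X\xi,XY\xi,Y\xi,YX\xi)$. Thus $XY+YX$ is self-adjoint on $\dom(XY)\cap\dom(YX)$, and property I is the estimate \eqref{anti}.
\end{example}

\section{Strong Convergence for Unbounded Random Matrices}\label{rmt}

In this section $\B=\C$ and the state is a trace. Let $\chi(t)=(t-i)/(t+i)$ be the Cayley transform, a homeomorphism of $\mathbb R\cup\{\infty\}$ onto the unit circle.

\begin{theorem}\label{strongconv}
Let $X_1,\ldots,X_k$ be free self-adjoint operators, possibly unbounded, and let $Q$ be a self-adjoint polynomial with coefficients in $M_n(\C)$.
\begin{enumerate}
\item The unitary $\chi(Q(X))$ is a matrix over the C$^{\ast}$-algebra $\mathcal C$ generated by $\chi(X_1),\ldots,\chi(X_k)$.
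\item Assume that each $X_j$ has infinite spectrum. Let $X_j^N$ be Hermitian $N\times N$ matrices such that $(\chi(X_j^N))_j$ converges strongly to $(\chi(X_j))_j$. Then $\chi(Q(X^N))$ converges strongly to $\chi(Q(X))$.
\end{enumerate}
In case \textup{(2)}, the spectrum of $Q(X^N)$ converges to the closure of the spectrum of $Q(X)$, in the Hausdorff metric of $\mathbb R\cup\{\infty\}$.
\end{theorem}

\begin{proof}
Take $\D_j=\C[X_j]$. By the uniqueness in Theorem \ref{main}, $[Q]$ is the usual Murray--von Neumann evaluation $Q(X)$. Fix a minimal realization, and write $T_j=T_j(X_j)$ with $T_j(t)$ a polynomial matrix. For real $t$, let $\Gamma_j(t)$ be the projection onto $\{(u,T_j(t)u):u\in f_j\C^q\}$. Its entries are bounded rational functions, so they extend continuously to $\mathbb R\cup\{\infty\}$. Hence $G_j=\Gamma_j(X_j)$ is a matrix over $\mathcal C$, and so is the projection \eqref{graph}.

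For a self-adjoint operator $A$, the first column of the graph projection consists of $(1+A^2)^{-1}$ and $A(1+A^2)^{-1}$, and
\begin{equation}\label{cayley}
\chi(A)=1-2i(A-i)(1+A^2)^{-1}.
\end{equation}
This proves (1).

Under the hypothesis of (2), $\D_j$ is the polynomial ring $\C[t]$, so $R$ is the free algebra on $k$ generators. Our realization can therefore be evaluated at $X^N$, and its trajectories then parametrize the graph of $Q(X^N)$. Define $\Phi_N$ from the projections $\Gamma_j(X_j^N)$, just as $\Phi$ was defined from the $G_j$.

Strong convergence gives a unital embedding
\[
\Theta:\mathcal C\to\prod_NM_N(\C)\Big/\bigoplus_NM_N(\C),\qquad\Theta(\chi(X_j))=(\chi(X_j^N))_N.
\]
If $x$ is a square matrix over $\mathcal C$ and $(x_N)$ represents $\Theta(x)$, then the normalized traces and the norms of the $x_N$ converge to those of $x$. For the norms, this holds because $\Theta$ is injective along every subsequence.

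The sequence $(\Gamma_j(X_j^N))_N$ represents $\Theta(G_j)$, so $(\Phi_N)$ represents $\Theta(\Phi)$. Since $\Phi\Phi^{\ast}$ is invertible, so is $\Phi_N\Phi_N^{\ast}$ for large $N$, and the inverses represent $\Theta((\Phi\Phi^{\ast})^{-1})$. Formula \eqref{S} thus defines projections $S_N$ onto the trajectories for $X^N$, and they represent $\Theta(S)$. The same argument applies to $\Delta$. By \eqref{graph}, the graph projections of $Q(X^N)$ represent the image under $\Theta$ of the graph projection of $Q(X)$. Now (2) follows from \eqref{cayley}.

Finally, (2) implies that $\|h(Q(X^N))\|\to\|h(Q(X))\|$ for all $h\in C(\mathbb R\cup\{\infty\})$. This is equivalent to the Hausdorff convergence of the spectra.
\end{proof}

\begin{corollary}\label{heavy}
Let $\mu_1,\ldots,\mu_k$ be arbitrary probability measures on $\mathbb R$ with infinite supports, and let $X_j$ be free variables with these laws. Let $D_j^N$ be real diagonal matrices with entries in $\operatorname{supp}\mu_j$, whose empirical distributions converge weakly to $\mu_j$. Put $X_j^N=U_j^ND_j^N(U_j^N)^{\ast}$, where the $U_j^N$ are independent Haar unitaries.

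Then almost surely the following holds for every self-adjoint $Q$ as above. Any compact set disjoint from the spectrum of $Q(X)$ contains no eigenvalue of $Q(X^N)$ once $N$ is large.
\end{corollary}

\begin{proof}
Permutation matrices can be absorbed in the $U_j^N$. We may thus reorder the entries of each $D_j^N$ so that their joint empirical distribution converges to $\mu_1\otimes\cdots\otimes\mu_k$. Such orderings exist, because independent uniform orderings have this property in probability. The joint eigenvalues lie in the support of the product measure, so the commuting tuple $(\chi(D_j^N))_j$ converges strongly. By Theorem \ref{CM}, $(\chi(X_j^N))_j$ converges strongly to $(\chi(X_j))_j$ almost surely. Apply Theorem \ref{strongconv}.
\end{proof}

\begin{remark}
By conditioning, Corollary \ref{heavy} covers eigenvalues sampled independently from the $\mu_j$. Some hypothesis such as infinite spectrum is needed in Theorem \ref{strongconv}(2). If $X_1=0$ and $X_2$ is unbounded, take $X_1^N=\|X_2^N\|^{-2}1_N$. Then $X_2^NX_1^NX_2^N$ has the eigenvalue $1$, while the limiting operator is $0$.
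\end{remark}

\section{Counterexamples and Notes on General $\B$}\label{counter}

We first show that the expectation in Theorem \ref{main} must be faithful.

\begin{example}
Let $\mu$ be a probability measure with infinite second moment, and let $X$ be the coordinate function, affiliated with $\M_1=L^{\infty}(\mu)$. Give $\M_2=M_2(\C)$ the state $x\mapsto x_{11}$, and let $p=e_{22}$. On the free product Hilbert space, the range of $p$ is spanned by the words beginning with $2$, so it is contained in $F_1$. The spectral measure of $X$ at a vector $\xi\in F_1$ is $\|\xi\|^2\mu$. Therefore $\dom(Xp)=\ker p$, which is not dense.
\end{example}

Now let $\B$ be any von Neumann algebra with a faithful normal state. The decomposition \eqref{fock} and Lemma \ref{small} remain valid, with $L^2(\B)$ in place of $\B\Omega$. Sums can still be formed when the tails are uniformly small. For a self-adjoint operator $X$, put
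\[
m(X)=\lim_{t\to\infty}\|E(1_{\{|X|>t\}})\|.
\]
This number is always $0$ when $\B$ is finite dimensional.

\begin{proposition}\label{sum}
If $X$ and $Y$ are $\B$-free and $m(X)+m(Y)<1$, then $X+Y$ is self-adjoint on $\dom X\cap\dom Y$.
\end{proposition}

\begin{proof}
Choose $t$ so that $p=1_{\{|X|>t\}}$ and $q=1_{\{|Y|>t\}}$ satisfy $a+b<1$, where $a=\|E(p)\|$ and $b=\|E(q)\|$. Let $\xi\in pH$ and $\eta\in qH$ be unit vectors. By Lemma \ref{small} and the inequality $1-P_1\le P_2$,
\[
\|\xi-\eta\|\ge\|(1-P_1)\xi\|-\|(1-P_1)\eta\|\ge\sqrt{1-a}-\sqrt b>0.
\]
Hence $\|pq\|<1$, and the addition map $J:pH\oplus qH\to H$ is bounded below. It is thus an isometry composed with an invertible operator. It follows that $Xp+Yq=J(Xp\oplus Yq)J^{\ast}$ is self-adjoint on its natural domain, which is $\dom X\cap\dom Y$. The remainder $X(1-p)+Y(1-q)$ is bounded.
\end{proof}

Without a tail condition, even sums can fail to exist over every infinite dimensional $\B$.

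\begin{example}\label{jacobi}
Let $\mathcal L=\ell^{\infty}(\mathbb N)$ be the diagonal of $B(\ell^2(\mathbb N))$. Let $\mathcal N_1$ be the block diagonal algebra for the partition $\{1,2\},\{3,4\},\ldots$, and let $\mathcal N_2$ be the one for $\{1\},\{2,3\},\ldots$. These algebras are free over $\mathcal L$, because a non-backtracking path in $\mathbb N$ never returns to its starting point.

Let $X$ and $Y$ be the parts, affiliated with $\mathcal N_1$ and $\mathcal N_2$ respectively, of the Jacobi matrix
\[
(J\xi)_n=a_{n-1}\xi_{n-1}+a_n\xi_{n+1},\qquad a_0=0,\quad a_n=2^n\ (n\ge1).
\]
The quantity $\|X\xi\|^2+\|Y\xi\|^2$ is a weighted $\ell^2$ norm, so the finitely supported sequences form a core for $X+Y$. Hence $(X+Y)^{\ast}$ is the operator $J$ on its maximal domain in $\ell^2$.

Define $\xi_{2k+1}=\eta_{2k+2}=(-1/2)^k$ for $k\geq0$, with all other entries zero. Then $J\xi=0$ and $J\eta=2\delta_1$, so $\langle J\eta,\xi\rangle=2\neq0=\langle\eta,J\xi\rangle$. Thus $X+Y$ is not essentially self-adjoint. Since $\mathcal N_1$ and $\mathcal N_2$ are finite, Theorem \ref{main} and Corollary \ref{poly} fail for $\B=\ell^{\infty}(\mathbb N)$.

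An arbitrary infinite dimensional $\B$ contains a unital copy of $\mathcal L$, spanned by projections $e_n$. For a faithful normal state $\psi$, the map $b\mapsto\sum_n\psi(e_n)^{-1}\psi(e_nbe_n)e_n$ is a faithful normal expectation onto this copy. In the amalgamated free product $\B\ast_{\mathcal L}B(\ell^2(\mathbb N))$, the algebras $\B$, $\mathcal N_1$ and $\mathcal N_2$ are free over $\mathcal L$, so $X$ and $Y$ are $\B$-free. Every normal representation of $B(\ell^2(\mathbb N))$ is a multiple of the identity representation, so their sum is again not essentially self-adjoint.
\end{example}

Combining Proposition \ref{sum} with Example \ref{jacobi}, we see that the sum of two $\B$-free self-adjoint operators is always essentially self-adjoint if and only if $\B$ is finite dimensional.

\end{document}
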